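\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\FV}{\alg{F}_\mathcal{V}}
\newcommand{\FW}{\alg{F}_\mathcal{W}}
\newcommand{\PV}{\mathbb{P}_\mathcal{V}}
\newcommand{\Cm}[1]{\mathbf{Cm}\,#1}
\def\ra{\rightarrow}
\def\dw#1{{#1}\mathord{\downarrow}}
\def\pw{\mathscr{P}}
\def\op{\bigstar}

\title[Free Hilbert algebras: a short proof]{A short proof of the antichain
description of free algebras in varieties of Hilbert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalski and S{\l}omczy\'nska showed that in every variety of Hilbert algebras,
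with or without zero, a finitely generated free algebra is a union of power sets
of antichains in a poset that can be built layer by layer. We derive their
theorem from the most basic facts about filters. The proof rests on one
observation: the maximal filters omitting $a\ra b$ are those maximal filters
omitting $b$ which contain $a$. It needs no irreducible elements, congruence
distributivity, duality or Kripke semantics. Local finiteness is proved on the
way, and the description of free Brouwerian semilattices follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hilbert algebras ($\var{Hi}$) and Brouwerian semilattices ($\var{Br}$) are the
algebras of the $\{\ra\}$- and $\{\ra,\wedge\}$-fragments of intuitionistic
logic. Diego~\cite{Die66} proved that finitely generated Hilbert algebras are
finite. Urquhart~\cite{Urq74} used Kripke models to show that the free Hilbert
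algebra on $n$ generators is made of $n$ copies of a finite Boolean algebra, and
Sasaki~\cite{Sas97} constructed terms representing its elements. Free Brouwerian
semilattices were described by de Bruijn~\cite{deB75} and K\"ohler~\cite{Koh81}.
Later treatments of disjunction-free fragments, by Renardel de Lavalette et
al.~\cite{RHJ12} and Bezhanishvili et al.~\cite{BCGJ14}, go through universal
models. Celani and Cabrer~\cite{CC05} represented every finite Hilbert algebra by
a poset with a distinguished family of subsets, as part of a duality.

Recently Kowalski and S{\l}omczy\'nska~\cite{KS26} described the finitely
generated free algebras in all subvarieties of $\var{Hi}$ and $\var{Br}$, and of
their expansions $\var{Ho}$ and $\var{Bo}$ by a least element $0$. Theirs is the
only proof known to us in this generality. It starts from local finiteness and
the structure of subdirectly irreducible algebras. It then matches irreducible
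elements with meet-irreducible congruences, by means of congruence distributivity
and projective intervals. For Brouwerian semilattices it also uses the free
extensions of Celani and Jansana~\cite{CJ12}.

\subsection{Outline of the article}
We assume none of these results. Write $\Cm{\alg{A}}$ for the poset of completely
meet-irreducible congruences of $\alg{A}$, and $\mu^+$ for the cover of such a
congruence $\mu$. Put
$S(a)\deq\{\mu\in\Cm{\alg{A}}:(1,a)\in\mu^+\smallsetminus\mu\}$. The following is
the main result of~\cite{KS26}, namely Theorems~6.4 and~7.2 there, together with
the construction of the underlying poset.

\begin{theorem}\label{thm:main}
Let $\mathcal{V}$ be a subvariety of\/ $\var{Hi}$ or of\/ $\var{Ho}$, and let
$\FV(n)$ be its free algebra on a set $X$ of $n>0$ generators. Put $Y=X$ in the
first case and $Y=X\cup\{0\}$ in the second. Then $S$ is an isomorphism
$$
\FV(n)\cong\biggl(\bigcup_{y\in Y}\pw(S(y));\ra,\emptyset\biggr),
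\qquad\text{where } C\ra D=D\smallsetminus\dw{C}.
$$
The constant $0$, if present, goes to the set of maximal elements of
$\Cm{\FV(n)}$. The poset $\Cm{\FV(n)}$ and its antichains $S(y)$ are given by the
recursion of Definition~\ref{def:layers}.
\end{theorem}

The main difficulty is to show that the image of $S$ is closed under subsets.
This is what irreducible elements are needed for
in~\cite[Theorems~5.7 and~5.8]{KS26}. In the theory of universal models, single
points are usually isolated by recursively defined characteristic formulas. We
replace both devices by one expression. View $M\in S(a)$ as a filter, and let
$M\ra a$ be the iterated implication whose premisses are all the elements of
$M$. Then
$$
S(M\ra a)=\{M\}\qquad\text{and}\qquad
S\bigl((M\ra a)\ra a\bigr)=S(a)\smallsetminus\{M\}.
$$
For a reader who grants Diego's finiteness theorem, as~\cite{KS26} does, the
three short proofs of Section~\ref{sec:repr} already give the isomorphism in
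Theorem~\ref{thm:main}. Section~\ref{sec:free} proves finiteness, builds the
poset and treats Brouwerian semilattices. Section~\ref{sec:zero} adds zero.

Our contribution is the shorter derivation, and several of its ingredients are
borrowed. In the free Hilbert algebra, the maximal filters omitting a generator
$p$ are Urquhart's $p$-prime theories. His paper is the closest in method. We
know it only from its opening page and from~\cite{Sas97}, so we claim no priority
for individual steps when $\mathcal{V}=\var{Hi}$. Kripke-model versions of one
inclusion in Lemma~\ref{lem:key}(1), and of the bound on chains in
Lemma~\ref{lem:finite}, appear in~\cite[Section~3]{BCGJ14}. From~\cite{KS26} we
take the maps into masted algebras, and the removal of a point by implication
from a singleton. Restriction of antichains to an upset is also used
in~\cite{KS26b}.

\section{Preliminaries}\label{sec:prelim}

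A \emph{Brouwerian semilattice} is a meet semilattice with top $1$ and an
operation $\ra$ such that $c\leq a\ra b$ exactly when $a\wedge c\leq b$.
\emph{Hilbert algebras} are the $\{\ra,1\}$-subreducts of Brouwerian
semilattices. They form a variety~\cite{Die66}, and in them $a\leq b$ is
equivalent to $a\ra b=1$. For a finite set $T=\{t_1,\dots,t_k\}$ we abbreviate
$t_1\ra(\dots\ra(t_k\ra a)\dots)$ to $T\ra a$.

A \emph{filter} of a Hilbert algebra $\alg{A}$ is a subset that contains $1$, and
contains $b$ whenever it contains $a$ and $a\ra b$. Filters are upsets. We use
the standard fact that $\theta\mapsto 1/\theta$ is an isomorphism from the
lattice of congruences onto the lattice of filters~\cite{Die66}, and we write
$\alg{A}/F$ for the quotient by a filter $F$. The laws $a\ra a=1$,
$b\leq a\ra b$ and $a\ra(b\ra c)=(a\ra b)\ra(a\ra c)$ give two properties of any
filter $F$.
\begin{enumerate}[label={(F\arabic*)}]
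\item If $a\in F$, then $a\ra b\in F$ if and only if $b\in F$.
\item The set $F[a]\deq\{b:a\ra b\in F\}$ is a filter containing $F$ and $a$.
\end{enumerate}

For a subset $C$ of a poset $Q$, let $\dw{C}$ be the downset it generates. If $Q$
is finite, then $C\mapsto Q\smallsetminus\dw{C}$ is a bijection from antichains
to upsets. Transporting the usual operations on upsets along it, we obtain a
Brouwerian semilattice $\alg{Acm}(Q)$ of all antichains, with
$$
C\ra D=D\smallsetminus\dw{C},\qquad C\wedge D=\max(C\cup D),\qquad 1=\emptyset.
$$

The \emph{masting} $\alg{B}^\oplus$ of a Hilbert algebra $\alg{B}$ is the Hilbert
algebra obtained by calling the top of $\alg{B}$ by the name $\op$ and placing a
new top $1$ above it. In $\alg{B}^\oplus$ the element $u\ra v$ is $1$ if
$u\leq v$, is $v$ if $u=1$, and is computed in $\alg{B}$ otherwise. In particular,
\begin{equation}\label{eq:mast}\tag{$*$}
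u\ra v=\op\iff u=1\text{ and }v=\op.
\end{equation}
The map $\pi\colon\alg{B}^\oplus\to\alg{B}$ that fixes $B$ and sends $1$ to $\op$
is a homomorphism.

\section{A representation}\label{sec:repr}

Let $\alg{A}$ be a Hilbert algebra. Borrowing a word from lattice-ordered groups,
we call a filter a \emph{value} of $a$ if it is maximal among the filters
omitting $a$. Let $S(a)$ be the set of values of $a$. A \emph{point} is a value of
some element, and $P$ is the set of points, ordered by inclusion. Each $S(a)$ is
an antichain of $P$.

For a filter $M$, let $M^+$ be the intersection of all filters properly
containing $M$. Here and below the empty intersection is $A$. Then $M\in S(a)$ if
and only if $a\in M^+\smallsetminus M$. So $P$ is $\Cm{\alg{A}}$ written in terms
of filters, and $S$ is the map of Section~\ref{sec:intro}. By Zorn's lemma, every
filter $F$ satisfies
\begin{equation}\label{eq:zorn}\tag{\dag}
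a\notin F\iff F\subseteq M\text{ for some }M\in S(a).
\end{equation}

\begin{lemma}\label{lem:key}
The following hold in every Hilbert algebra $\alg{A}$.
\begin{enumerate}
\item $S(a\ra b)=\{M\in S(b):a\in M\}=S(b)\smallsetminus\dw{S(a)}$.
\item $S$ is injective and $S(1)=\emptyset$.
\item If $Y\neq\emptyset$ generates $\alg{A}$, then each $S(a)$ is contained in
$S(y)$ for some $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ be a value of $a\ra b$. The filter $M[a]$ contains $a$ and omits $b$,
so it omits $a\ra b$. By maximality $M[a]=M$, so $a\in M$. On the other hand, by
(F1), a filter containing $a$ is a value of $a\ra b$ exactly when it is a value
of $b$. This proves the first equality, and~\eqref{eq:zorn} gives the second.

(2) By~\eqref{eq:zorn} with $F=\{1\}$, we have $S(c)=\emptyset$ if and only if
$c=1$. So if $S(a)=S(b)$, then (1) gives $a\ra b=1=b\ra a$, that is, $a=b$.

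(3) Use induction on terms, noting that $S(a\ra b)\subseteq S(b)$ by (1).
\end{proof}

\begin{lemma}\label{lem:delete}
If $\alg{A}$ is finite and $M\in S(a)$, then $S(M\ra a)=\{M\}$ and
$S\bigl((M\ra a)\ra a\bigr)=S(a)\smallsetminus\{M\}$.
\end{lemma}

\begin{proof}
Recall that $S(a)$ is an antichain. Repeated use of Lemma~\ref{lem:key}(1) gives
$S(M\ra a)=\{N\in S(a):M\subseteq N\}=\{M\}$. One more use gives
$S\bigl((M\ra a)\ra a\bigr)=S(a)\smallsetminus\dw{\{M\}}=S(a)\smallsetminus\{M\}$.
\end{proof}

\begin{theorem}[Representation]\label{thm:repr}
If $\alg{A}$ is finite and generated by $Y\neq\emptyset$, then $S$ is an
isomorphism from $\alg{A}$ onto
$\bigl(\bigcup_{y\in Y}\pw(S(y));\ra,\emptyset\bigr)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $S$ is an embedding into this algebra. By
Lemma~\ref{lem:delete} its image is closed under removing one point, so it
contains every subset of every $S(y)$.
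\end{proof}

\section{Free algebra construction}\label{sec:free}

\subsection{Varieties of Hilbert algebras}
Fix a finite nonempty set $Y$. A poset $Q$ is \emph{labelled} if a set
$\lambda(q)\subseteq Y$ is attached to each $q\in Q$. For $G\subseteq Q$ put
$\lambda(G)\deq\{y\in Y:y\in\lambda(q)\text{ for all }q\in G\}$. If $Q$ is finite,
put
$$
S_Q(y)\deq\max\{q\in Q:y\notin\lambda(q)\},\qquad
\alg{H}(Q)\deq\biggl(\bigcup_{y\in Y}\pw(S_Q(y));\ra,\emptyset\biggr).
$$
Since $C\ra D\subseteq D$, this is a subreduct of $\alg{Acm}(Q)$, hence a Hilbert
algebra.

In the next three lemmas $\alg{A}$ is any Hilbert algebra generated by $Y$. We
label a point $M$ by $\lambda(M)\deq Y\cap M$, and write $G_M$ for the set of
points strictly above $M$. By~\eqref{eq:zorn} every filter is an intersection of
points, so $M^+=\bigcap G_M$. The \emph{height} of $M$ is the largest size of a
chain of points with least element $M$.

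\begin{lemma}\label{lem:mast}
For a point $M$, define $h_M\colon\alg{A}\to(\alg{A}/M^+)^\oplus$ by $h_M(a)=1$
if $a\in M$, and $h_M(a)=a/M^+$ otherwise. Then $h_M$ is a surjective
homomorphism.
\end{lemma}

\begin{proof}
We have $h_M(a)=\op$ exactly when $M\in S(a)$. So $\op$ is in the image, and
clearly all other elements are too. As $\pi\circ h_M$ is the quotient map, the
elements $h_M(a\ra b)$ and $h_M(a)\ra h_M(b)$ have the same image under $\pi$. It
remains to check that one equals $\op$ if and only if the other does. By
Lemma~\ref{lem:key}(1) and~\eqref{eq:mast}, each equals $\op$ precisely when
$a\in M$ and $M\in S(b)$.
\end{proof}

\begin{lemma}\label{lem:finite}
A point $M$ is determined by the pair $(\lambda(M),G_M)$, and
$\lambda(M)\subsetneq\lambda(G_M)$. All points have height at most $|Y|$, and
$\alg{A}$ is finite.
\end{lemma}

\begin{proof}
The pair determines $M^+$ and the restriction of $h_M$ to $Y$. Hence it
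determines $h_M$, and so $M=h_M^{-1}(1)$. By Lemma~\ref{lem:key}(3), $M$ is a
value of a generator, so $\lambda(M)\subsetneq Y\cap M^+=\lambda(G_M)$. Thus
labels are proper subsets of $Y$ and increase strictly along chains, which bounds
the height. Members of $G_M$ have smaller height than $M$, so by induction there
are finitely many points of each height. Therefore $P$ is finite, and so is
$\alg{A}$, because $S$ is injective.
\end{proof}

By~\eqref{eq:zorn} we have $S(y)=S_P(y)$, so Theorem~\ref{thm:repr} now says that
$\alg{A}\cong\alg{H}(P)$. It remains to find out which pairs come from points.

\begin{lemma}\label{lem:exist}
Let $G$ be an upset of $P$, and let $K=\bigcap G$.
\begin{enumerate}
\item $\alg{A}/K\cong\alg{H}(G)$, and every point containing $K$ belongs to $G$.
\item Let $L\subsetneq\lambda(G)$. Suppose a homomorphism
$h\colon\alg{A}\to(\alg{A}/K)^\oplus$ sends each $y\in L$ to $1$ and each
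$y\in Y\smallsetminus L$ to $y/K$. Then $M\deq h^{-1}(1)$ is a point with
$\lambda(M)=L$ and $G_M=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G$ is an upset, $C\mapsto C\cap G$ preserves $\ra$ and takes $S_P(y)$
to $S_G(y)$. So $a\mapsto S(a)\cap G$ is a homomorphism from $\alg{A}$ onto
$\alg{H}(G)$. By~\eqref{eq:zorn}, $S(a)\cap G=\emptyset$ if and only if $a\in K$,
which gives the isomorphism. If a point $N$ is not in $G$, take $e$ with
$S(e)=\{N\}$ by Lemma~\ref{lem:delete}. Then $e\in K\smallsetminus N$.

(2) The homomorphism $\pi\circ h$ agrees with the quotient map on $Y$, hence
everywhere. So $K=h^{-1}(\{\op,1\})$. Also $Y\cap M=L\subsetneq Y\cap K$, so
$M\subsetneq K$. If $b\notin M$ and $c\in K$, then $h(b)\leq\op\leq h(c)$, so
$b\ra c\in M$. Hence every filter properly containing $M$ contains $K$. Thus
$M^+=K\neq M$, so $M$ is a point and $G_M$ consists of the points containing $K$.
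By (1), $G_M=G$.
\end{proof}

Now let $\mathcal{V}$ be a subvariety of $\var{Hi}$, and let
$Y=X=\{x_1,\dots,x_n\}$. For a trivial variety the posets below are empty and the
algebras have one element. So from now on all varieties are nontrivial, and the
free generators are distinct.

\begin{defn}\label{def:layers}
The labelled poset $\PV(n)$ is the union of layers $P_1(n),P_2(n),\dots$ defined
recursively. The layer $P_k(n)$ consists of all pairs $(L,G)$ such that
\begin{enumerate}[label={\textup{(\roman*)}}]
\item $G$ is an upset of\/ $\bigcup_{r<k}P_r(n)$, and $G$ meets $P_{k-1}(n)$ if
$k>1$;
\item $L\subseteq X$ and $L\subsetneq\lambda(G)$;
\item $\alg{H}(G)^\oplus\in\mathcal{V}$.
\end{enumerate}
The pair $(L,G)$ has label $L$, and the elements strictly above it are those
of $G$.
\end{defn}

The first layer is $\{(L,\emptyset):L\subsetneq X\}$, since
$\alg{H}(\emptyset)^\oplus$ is the two-element algebra. By
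Lemma~\ref{lem:exist}(1), condition (iii) is the condition
$\bigl(\FV(n)/\bigcap G\bigr)^\oplus\in\mathcal{V}$ of~\cite[Lemma~6.3]{KS26},
stated without reference to the algebra under construction. For
$\mathcal{V}=\var{Hi}$ it always holds, and the recursion is Algorithm~1
of~\cite{KS26}.

\begin{theorem}[Free Hilbert algebras]\label{thm:free-Hi}
Let $\mathcal{V}\subseteq\var{Hi}$ and $n>0$. Then $\Cm{\FV(n)}\cong\PV(n)$ as
labelled posets, there are at most $n$ nonempty layers, and $S$ induces an
isomorphism $\FV(n)\cong\alg{H}(\PV(n))$.
\end{theorem}

\begin{proof}
Take $\alg{A}=\FV(n)$. Let $G$ be an upset of $P$, let $K=\bigcap G$, and let
$L\subseteq Y$. By Lemma~\ref{lem:exist}(1), condition (iii) says that
$(\alg{A}/K)^\oplus\in\mathcal{V}$. If $(L,G)=(\lambda(M),G_M)$ for a point $M$,
then (ii) holds by Lemma~\ref{lem:finite}, and (iii) holds because $h_M$ is onto.
Conversely, if (ii) and (iii) hold, then freeness supplies the homomorphism $h$
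required in Lemma~\ref{lem:exist}(2), so such a point exists. It is unique by
Lemma~\ref{lem:finite}.

A point $M$ has height $k$ exactly when all members of $G_M$ have height less
than $k$ and, if $k>1$, one of them has height $k-1$. This is condition (i). So,
by induction on $k$, the map $M\mapsto(\lambda(M),G_M)$ identifies the points of
height $k$ with $P_k(n)$, respecting order and labels. The other claims follow
from Lemma~\ref{lem:finite} and Theorem~\ref{thm:repr}.
\end{proof}

\subsection{Varieties of Brouwerian semilattices}
No further analysis of filters is needed here, because implication determines the
order between finite meets.

\begin{lemma}\label{lem:meets}
Let a finite Hilbert algebra $\alg{A}$, with poset of points $P$, be a subreduct
of a Brouwerian semilattice $\alg{B}$ generated by $A$. Then $S$ extends to an
isomorphism $\alg{B}\cong\alg{Acm}(P)$.
\end{lemma}

\begin{proof}
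Finite subsets $T,U$ of any Brouwerian semilattice satisfy
$$
\bigwedge T\ra\bigwedge U=\bigwedge_{u\in U}(T\ra u).
$$
So the meets of subsets of $A$ form a subalgebra of $\alg{B}$, which must be all
of $\alg{B}$. Likewise every antichain is a meet of elements of $S(A)$, namely of
its singletons, by Lemma~\ref{lem:delete}. By the displayed law,
$\bigwedge T\leq\bigwedge U$ if and only if $T\ra u=1$ for all $u\in U$. The
embedding $S$ preserves and reflects this condition. Hence
$\bigwedge T\mapsto\bigwedge_{t\in T}S(t)$, for $T\subseteq A$, is a well-defined
order isomorphism. It preserves the operations, as they are determined by the
order.
\end{proof}

Thus every embedding of $\alg{A}$ into the reduct of a Brouwerian semilattice
extends uniquely to an embedding of $\alg{Acm}(P)$. In other words,
$\alg{Acm}(P)$ is the free extension of $\alg{A}$ in the sense used
in~\cite{KS26}.

\begin{theorem}[Free Brouwerian semilattices]\label{thm:free-Br}
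Let $\mathcal{W}$ be a subvariety of\/ $\var{Br}$, and let $\mathcal{V}$ be the
variety generated by the $\wedge$-free reducts of its members. Then
$\FW(n)\cong\alg{Acm}(\PV(n))$ for all $n>0$.
\end{theorem}

\begin{proof}
The two varieties satisfy the same $\wedge$-free identities. So the subalgebra
generated by $X$ in the $\wedge$-free reduct of $\FW(n)$ is $\FV(n)$. It generates
$\FW(n)$, so Lemma~\ref{lem:meets} and Theorem~\ref{thm:free-Hi} apply.
\end{proof}

\section{Adding zero}\label{sec:zero}

Let $\mathcal{V}$ be a subvariety of $\var{Ho}$. A constant does not affect
congruences, and as a Hilbert algebra $\FV(n)$ is generated by $Y=X\cup\{0\}$. So
Theorem~\ref{thm:repr} and Lemmas~\ref{lem:mast}--\ref{lem:exist} apply to it as
they stand.

We read Definition~\ref{def:layers} with this $Y$. No label contains $0$, so
$\alg{H}(G)$ has the least element $S_G(0)=\max G$. We take it as the zero of both
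$\alg{H}(G)$ and $\alg{H}(G)^\oplus$. Since $\lambda(\emptyset)=Y$, the first
layer is now $\{(L,\emptyset):L\subseteq X\}$.

\begin{theorem}[Free algebras with zero]\label{thm:free-zero}
Let $\mathcal{V}\subseteq\var{Ho}$ and $n\geq 0$. Then $\Cm{\FV(n)}\cong\PV(n)$ as
labelled posets, there are at most $n+1$ nonempty layers, and $S$ induces an
isomorphism $\FV(n)\cong\alg{H}(\PV(n))$ taking $0$ to $P_1(n)$. If $\mathcal{V}$
is generated by the $\wedge$-free reducts of a variety
$\mathcal{W}\subseteq\var{Bo}$, then $\FW(n)\cong\alg{Acm}(\PV(n))$.
\end{theorem}

\begin{proof}
Points are proper filters, so they omit $0$. Hence their labels are subsets of
$X$, and $S(0)$ is the set of maximal points. The proof of
Theorem~\ref{thm:free-Hi} uses $\mathcal{V}$ in two places. In both, note that the
zero of $(\alg{A}/K)^\oplus$ is $0/K$. First, $h_M$ preserves zero, so its image
is in $\mathcal{V}$. Second, the homomorphism $h$ obtained by freeness from its
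values on $X$ sends $0$ to $0/K$, as Lemma~\ref{lem:exist}(2) requires. The rest
of that proof is unchanged. So is the proof of Theorem~\ref{thm:free-Br}, because
an order isomorphism preserves least elements.
\end{proof}

Theorems~\ref{thm:free-Hi} and~\ref{thm:free-zero} together prove
Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

We check the recursion against some known small cases.

\begin{example}
Let $\mathcal{V}=\var{Hi}$ and $X=\{x,y\}$. The first layer consists of
$p=(\emptyset,\emptyset)$, $q=(\{x\},\emptyset)$ and $r=(\{y\},\emptyset)$. The
second consists of $q'=(\emptyset,\{q\})$ and $r'=(\emptyset,\{r\})$. Then
$S(x)=\{p,q',r\}$ and $S(y)=\{p,q,r'\}$. So $\alg{F}_{\var{Hi}}(2)$ has
$8+8-2=14$ elements. Counting all antichains, $\alg{F}_{\var{Br}}(2)$ has
$2\cdot3\cdot3=18$.
\end{example}

\begin{example}
Let $\mathcal{V}=\var{Ho}$ and $X=\{x\}$. The poset consists of $p$, $q$ and $q'$
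above, with $S(0)=\{p,q\}$ and $S(x)=\{p,q'\}$. So $\alg{F}_{\var{Ho}}(1)$ has
$4+4-2=6$ elements. For the Boolean subvariety condition \textup{(iii)} excludes
$q'$, because $\alg{H}(\{q\})^\oplus$ is the three-element chain. What remains is
the four-element algebra $\pw(\{p,q\})$.
\end{example}

\end{document}
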